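\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
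\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Mean Curvature Flow in Every Codimension from One Reaction-Diffusion System: the Role of Non-Gradient Kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a reaction-diffusion system, with two components and equal diffusion coefficients, whose sharp interface limit is mean curvature flow in every dimension and codimension. No condition is placed on the orientability of the moving submanifold or on its normal bundle. Convergence holds as long as the flow is smooth and embedded, for all initial data in a uniform neighborhood of a profile that depends only on the unsigned distance. The same system has steady states concentrating on every nondegenerate minimal submanifold, for all small values of the interface width. Both results follow from a spectral condition on a radial spot, which no gradient or cooperative system can meet. We verify it starting from an exactly solvable Gaussian model, in which a non-gradient coupling carries the pearling eigenvalue into the left half plane.
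\end{abstract}

\section{Introduction}
Films, membranes and filaments that relax under their own tension move by mean curvature. A phase field model replaces such a structure with a layer of width $\eps$ in the solution of a parabolic equation. The prototype is the Allen-Cahn equation
\beq\label{e:AC}
u_t=\Delta u-\eps^{-2}W'(u),
\eeq
with $W$ a balanced double well. Its solutions approximate the smooth mean curvature flow of the boundary between two phases, \cite{Chen92,dMS95}, and the convergence extends past singularities, \cite{ESS92,Il93}. The layer persists because the phases on its two sides differ. For the same reason \eqref{e:AC} describes only hypersurfaces that bound.

The known extensions also hold the layer in place by topology. The Ginzburg-Landau flow, \cite{Lin98,BOS06}, and the abelian Higgs flow, \cite{PPS23}, yield the mean curvature flow of oriented cycles of codimension two. In codimension three the $SU(2)$ Yang-Mills-Higgs energy has been linked to Plateau's problem, \cite{PPS25}. Jerrard and Soner \cite{JS99} reached every codimension $k$ by means of quasilinear systems for $\R^k$-valued maps. There the submanifold is a zero set, and a transversal zero set has trivial normal bundle, which is not the case for $\mathbb{RP}^2\subset\R^4$ or $\mathbb{CP}^2\subset\R^8$. One-sided hypersurfaces can be represented by twisting \eqref{e:AC} with a line bundle, \cite{FS90}, but the bundle must be fitted to the hypersurface. Each of these models is tied to one codimension and one kind of topological defect.

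The unsigned distance describes every submanifold $\Gamma$, and it underlies the level set theory that Ambrosio and Soner \cite{AS96} developed from ideas of De Giorgi. It is therefore natural to seek a phase field of the form $U(\dist(x,\Gamma)/\eps)$. Bretin, Denis, Masnou and Terii \cite{BDMT21} pointed to the lack of phase field methods for non-orientable interfaces, and trained neural networks to propagate such a profile. Later models keep a thin structure from collapsing with a nonlocal penalty, \cite{BHM23}, or with a fourth order term, \cite{BCM24}. These methods perform well in computations. To our knowledge their convergence to mean curvature flow has not been proved, and it has remained open whether any reaction-diffusion system approximates the flow of arbitrary submanifolds.

The obstacle is known in the theory of amphiphilic membranes as pearling. Above its translational kernel, the linearization about an even profile typically has a positive eigenvalue that thickens or thins the layer. Chen, Doelman, Promislow and Veerman \cite{CDPV19} studied energies with principal part $\int|\eps^2D^2\Delta u-F(u)|^2$, where $D$ is a diagonal matrix. They dress a hypersurface with a homoclinic orbit and reduce the normal coercivity of the result to the absence of positive real spectrum for the linearization about that orbit. Their key observation is that a vector field $F$ which is not a gradient can move this spectrum off the real axis.

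In this paper we use that idea to answer the question above for smooth flows. A parabolic equation asks more of the mechanism than an energy does. The pearling eigenvalue must reach the left half plane, and it must do so for radial profiles in every dimension. We achieve this with a different construction, and none of the theorems of \cite{CDPV19} is used.

\subsection{The Non-Gradient System}
On a Riemannian manifold $M$ we consider
\beq\label{e:RD}
u_t=\Delta u-\eps^{-2}F(u),\qquad u:M\times[0,T]\to\R^m .
\eeq
Theorems \ref{t:spots} and \ref{t:MCF} provide a single smooth $F:\R^2\to\R^2$, and for each $k\geq1$ a profile $U$, with the following property. Let $\{\Gamma_t\}_{0\le t\le T}$ be any smooth mean curvature flow of closed embedded submanifolds of codimension $k$. If $\eps$ is small and the initial data lie within $\delta$ of $U(\dist(\cdot,\Gamma_0)/\eps)$, then
\[
\sup_{M\times[0,T]}\bigl|u(x,t)-U(\dist(x,\Gamma_t)/\eps)\bigr|\le C(\delta+\eps^{1/2}).
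\]
The admissible size of $\delta$ does not depend on $\eps$. The result covers the two examples above, as well as one-sided surfaces in a periodic box.

In section 2 we study the radial steady states of \eqref{e:RD} in $\R^k$, called spots. Proposition \ref{p:nogo} shows that they are never stable when $F$ is a gradient or is cooperative. Thus two components are the minimum, and we must do without both the energy and the comparison principle on which the Allen-Cahn theory rests. Stable spots are familiar in activator-inhibitor systems with widely separated diffusion coefficients, \cite{OMK89}. We need equal coefficients, so that diffusion along $\Gamma_t$ commutes with the linearization across it. Our spots come from a two-component version of the Gaussian solitons of \cite{BM76}, whose spectrum is governed by a sequence of explicit $2\times2$ matrices.

In section 3 we show that any stable spot dresses any smooth flow. We split the solution into a normal shift and a remainder, as in the stability theory of planar fronts, \cite{Ka97}. The shift solves a forced heat equation, and the symmetry of the spot removes the one forcing term that is not integrable in time. Curvature laws for filaments in non-gradient systems have been derived formally in the study of scroll waves, \cite{Ke88}.

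In section 4 we deduce that each nondegenerate minimal submanifold carries a steady state, Theorem \ref{t:steady}. This extends to all codimensions, and to non-orientable submanifolds, a property known for the Allen-Cahn and Ginzburg-Landau equations, \cite{PR03,DPP22}. It holds for all small $\eps$. For scalar equations with homoclinic profiles the pearling eigenvalue causes resonances, and the corresponding constructions have to avoid certain values of $\eps$, \cite{MM02,DKW07}.

Our results concern smooth embedded submanifolds without boundary. We make no claim about junctions, or about the solution after the first singularity of the flow.

\subsection{Notation}
We write $\|\cdot\|$ for the supremum norm, $C_0$ for the continuous functions on $\R^k$ that vanish at infinity, and $\langle z\rangle=(1+|z|^2)^{1/2}$. A radial function of $z\in\R^k$ is also regarded as a function of $r=|z|$. We fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. The positive constants $C$ and $c$ may change from line to line.

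\section{Stable Spots}
In this section we formulate the spectral condition, exclude it for the classical types of kinetics, and construct a system that satisfies it in every dimension.

\subsection{Spots and their linearization}
The following assumption is in force throughout.
\begin{ass}\label{a:F}
The map $F:\R^m\to\R^m$ is smooth, $F(0)=0$, and all eigenvalues of $F'(0)$ have positive real part.
\end{ass}
By Lyapunov's lemma there are an inner product on $\R^m$ and constants $c_0,\delta_*>0$ with
\beq\label{e:diss}
F(u)\cdot u\ge c_0|u|^2\qquad\text{for }|u|\le\delta_* .
\eeq
A \emph{$k$-spot} is a non-zero radial solution $U\in C_0$ of $\Delta U=F(U)$ on $\R^k$. By \eqref{e:diss} we have $\Delta|U|^2\ge2c_0|U|^2$ for large $r$, so $U$ decays exponentially, as do all its derivatives. The linearization
\[
L:=\Delta_z-F'(U)
\]
acts on $\C^m$-valued functions in $C_0$. Its kernel contains the $k$-dimensional space $\cT$ spanned by $\partial_1U,\dots,\partial_kU$.

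\begin{defn}\label{d:stable}
A spot is stable if $L$ has no eigenvalue $\lambda\ne0$ with $\re\lambda\ge0$, and the generalized kernel of $L$ equals $\cT$.
\end{defn}

\begin{lem}\label{l:semigroup}
Let $U$ be a stable $k$-spot. There are smooth functions $\Psi_1,\dots,\Psi_k$, exponentially decaying with all derivatives, such that $\pi\phi:=\bigl(\int\phi\cdot\Psi_l\,dz\bigr)_{l=1}^k$ has the following properties. It is $O(k)$-equivariant and vanishes on even functions, $\pi L=0$, $\pi(\xi\cdot\nabla U)=\xi$ for $\xi\in\R^k$, and
\beq\label{e:decay}
\|e^{tL}\phi\|\le Ce^{-ct}\|\phi\|\qquad\text{for }t\ge0\text{ whenever }\pi\phi=0 .
\eeq
\end{lem}
\begin{proof}
The operator $L$ is sectorial on $C_0$. It is a relatively compact perturbation of $\Delta-F'(0)$, whose semigroup decays exponentially. Hence in some half plane $\re\lambda\ge-c$ its spectrum consists of finitely many eigenvalues of finite multiplicity. By stability the Riesz projection at $0$ has range $\cT$, so it has the form $\phi\mapsto(\pi\phi)\cdot\nabla U$, and \eqref{e:decay} holds on its kernel. The projection commutes with $O(k)$ and its range consists of odd functions, so it annihilates even functions. The components of $\pi$ are finite measures that solve
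\[
(F'(0)^t-\Delta)\Psi_l=(F'(0)-F'(U))^t\,\Psi_l .
\]
Both $F'(0)-F'(U)$ and the fundamental solution of the operator on the left decay exponentially. Thus $\Psi_l$ has a finite exponential moment, and interior elliptic estimates complete the proof.
\end{proof}

The next result adapts well-known instability arguments, compare \cite{De64,KW85,BCJ17}. We call $F$ cooperative if $\partial F_i/\partial u_j\le0$ for $i\ne j$.

\begin{prop}\label{p:nogo}
If $F$ is a gradient, then $L$ has a positive eigenvalue for every spot. If $F$ is cooperative, then no spot is stable.
\end{prop}
\begin{proof}
Let $F$ be a gradient, so that $L$ is self-adjoint on $L^2$. The radial function $\phi=\partial_rU$ lies in $H^1$ and vanishes at the origin. Pairing $L\partial_lU=0$ with $\partial_lU$ and summing over $l$ gives
\[
\int|\nabla\phi|^2+F'(U)\phi\cdot\phi\,dz=-(k-1)\int\frac{|\phi|^2}{r^2}\,dz\le0 .
\]
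If $L$ had no positive spectrum, then $\phi$ would lie in its kernel. It would be a smooth radial solution of $L\phi=0$ with $\phi(0)=0$, hence zero, which is false. The essential spectrum is negative, so $L$ has a positive eigenvalue, and the eigenfunction lies in $C_0$.

If $F$ is cooperative, then $e^{tL}$ preserves componentwise inequalities. Put $\phi_i=|\partial_1U_i|$. Since $e^{tL}\partial_1U=\partial_1U$, we have $0\le\phi\le e^{tL}\phi$. But $\phi$ is even, so for a stable spot \eqref{e:decay} would force $\phi=0$.
\end{proof}

\subsection{A minimal Gaussian model}
Let $m=2$. On the open quadrant $\R_+^2$ consider kinetics of the form
\beq\label{e:logF}
F_i(u)=u_i\,G_i(-\log u_1,-\log u_2).
\eeq
The functions $U_i=e^{-\rho_i}$ solve $\Delta U=F(U)$ exactly when $|\nabla\rho_i|^2-\Delta\rho_i=G_i(\rho)$. If we write $\phi_i=U_i\varphi_i$, a direct computation gives
\beq\label{e:conj}
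U_i^{-1}(L\phi)_i=\Delta\varphi_i-2\nabla\rho_i\cdot\nabla\varphi_i+(B\varphi)_i,\qquad B:=G'(\rho).
\eeq
We choose
\[
\zeta=\begin{pmatrix}1\\2\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad A=\begin{pmatrix}10&-4\\32&-12\end{pmatrix},\qquad G(x)=Ax-k\zeta .
\]
Since $A\zeta=2Z\zeta$, the function $\rho=\zeta r^2/2$ is a solution, corresponding to $U=(e^{-r^2/2},e^{-r^2})$. The operator \eqref{e:conj} becomes
\[
\cM:=\Delta-2Z\,z\cdot\nabla+A .
\]
On polynomials of degree $j$ it acts, modulo lower degree, as the matrix $A-2jZ$, and
\beq\label{e:trdet}
\tr(A-2jZ)=-2-6j,\qquad\det(A-2jZ)=8(j-1)^2 .
\eeq
For $j\ne1$ both eigenvalues have negative real part. For $j=1$ they are $-8$ and the translational eigenvalue $0$, whose eigenvector is $\zeta$. The scalar version of this model, with $\zeta=Z=1$ and $A=2$, has the pearling eigenvalue $2$ at $j=0$. The coupling replaces it by the pair $-1\pm i\sqrt7$.

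These kinetics are singular at $u=0$ and must be modified in the tail of the spot. We prepare for this with two lemmas. For $\mu>0$ set $w_\mu=e^{\mu\langle z\rangle}$ and $\|\varphi\|_\mu=\max_i\sup|\varphi_i|/w_\mu$.

\begin{lem}\label{l:max}
Let $\rho_1,\rho_2$ be smooth and radial, and let $B$ be a bounded matrix field. Suppose that $\varphi\in C^2(\R^k;\C^2)$ is non-zero, is $o(w_\mu)$ at infinity, and solves
\[
\Delta\varphi_i-2\nabla\rho_i\cdot\nabla\varphi_i+(B\varphi)_i-\lambda_i\varphi_i=\psi_i,\qquad i=1,2 .
\]
If $\|\varphi\|_\mu$ is attained by the component $i$ at the point $z_0$, then
\[
\re\lambda_i+2\mu\,\rho_i'(|z_0|)\frac{|z_0|}{\langle z_0\rangle}\le C_1+\frac{\|\psi\|_\mu}{\|\varphi\|_\mu},
\]
where $C_1$ depends only on $k$, $\mu$ and $\|B\|$.
\end{lem}
\begin{proof}
Multiply $\varphi$ by a complex number so that $\varphi_i(z_0)=w_\mu(z_0)$. Then $\re\varphi_i-w_\mu$ has a maximum at $z_0$. At that point $\nabla\re\varphi_i=\mu w_\mu z_0/\langle z_0\rangle$ and $\Delta\re\varphi_i\le(\mu^2+k\mu)w_\mu$. Now take the real part of the $i$th equation.
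\end{proof}

\begin{lem}\label{l:Liouville}
Let $\re\lambda\ge0$ and $b\in\C^k$. Suppose that $(\cM-\lambda)\varphi=(b\cdot z)\zeta$, that $|\varphi|\le Ce^{|z|}$, and that $\nabla\varphi_1(0)=0$. Then $\varphi=0$ and $b=0$.
\end{lem}
\begin{proof}
Interior estimates on balls of radius $\langle z\rangle^{-1}$ show that every derivative of $\varphi$ is $o(w_2)$. A derivative of order $j\ge2$ solves the equation of Lemma \ref{l:max} with $B=A$, $\psi=0$ and $\lambda_i=\lambda+2j\zeta_i$. It therefore vanishes once $2j>C_1$, so $\varphi$ is a polynomial.

If its degree were $j\ge2$, the top homogeneous part would be annihilated by $A-2jZ-\lambda$, which is invertible by \eqref{e:trdet}. Hence $\varphi=\mathbf a_0+\sum_lz_l\mathbf a_l$, with
\[
(A-\lambda)\mathbf a_0=0,\qquad(A-2Z-\lambda)\mathbf a_l=b_l\zeta .
\]
The first equation gives $\mathbf a_0=0$. Since $\lambda\ne-8$, the second makes $\mathbf a_l$ a multiple of $\zeta$. Its first component is $\partial_l\varphi_1(0)=0$, so $\mathbf a_l=0$ and $b_l=0$.
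\end{proof}

\subsection{Stable spots for smooth kinetics}
\begin{thm}\label{t:spots}
There is a smooth map $F:\R^2\to\R^2$, equal to the identity near $0$, which has a stable $k$-spot for every $k\ge1$. For each $n$ there is also a polynomial map of $\R^2$ that satisfies Assumption \ref{a:F} and has a stable $k$-spot for every $k\le n$.
\end{thm}
\begin{proof}
In the first two steps $k$ is fixed, $R$ is a large parameter, and constants are independent of $R$ unless stated otherwise.

\medskip\noindent{\it Step 1: Modification of the tail.}
Let $K$ be a positive decaying radial solution of $\Delta K=K$ on $\R^k\setminus\{0\}$, and put $\kappa=-K'/K$. The asymptotics of Bessel functions give $\kappa(x)\to1$, $\kappa'(x)=O(x^{-2})$ and $\kappa''(x)=O(x^{-3})$ as $x\to\infty$. Define $\rho$ by $\rho(0)=0$ and
\[
\rho_i'(r)=\chi(r/R)\,\zeta_ir+\bigl(1-\chi(r/R)\bigr)R\,\kappa(Rr).
\]
Then $\rho=\zeta r^2/2$ for $r\le R$, while
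\beq\label{e:rho}
R/2\le\rho_i'\le4R,\qquad|\rho_i''|+|\rho_i'''|\le C\qquad\text{for }r\ge R .
\eeq
Set $U_i=e^{-\rho_i}$ and
\[
Q_i:=\Delta U_i/U_i=(\rho_i')^2-\rho_i''-\tfrac{k-1}{r}\rho_i' .
\]
For $r\le R$ we have $Q=A\rho-k\zeta$. For $r\ge2R$ the function $U_i$ is a multiple of $K(Rr)$, so $Q_i=R^2$. By \eqref{e:rho}, $|Q'|\le CR$ for $r\ge R$.

With $e_2=(0,1)^t$, define $G:\R^2\to\R^2$ by
\[
G(x)=\begin{cases}Ax-k\zeta,&x_1<R^2/2,\\[2pt]
Q(r)+\chi(r/R)\,(x_2-\rho_2(r))\,Ae_2,&x_1=\rho_1(r)>0 .\end{cases}
\]
The two formulas agree where both apply, so $G$ is smooth. Moreover $G(\rho(r))=Q(r)$, and $G_i=R^2$ for $x_1\ge\rho_1(2R)$. The matrix $B=G'(\rho(r))$ equals $A$ for $r\le R$ and satisfies $Be_2=\chi(r/R)Ae_2$ and $B\rho'=Q'$. Hence $\|B\|\le C$ by \eqref{e:rho}.

Choose $\beta\in C_c^\infty(\R^2)$ equal to $1$ near the arc $\rho([0,2R])$. Define $F$ on $\R_+^2$ by \eqref{e:logF} with $R^2+\beta\,(G_i-R^2)$ in place of $G_i$, and put $F(u)=R^2u$ elsewhere. Then $F(u)-R^2u$ is smooth with compact support in $\R^2_+$. Near the range of $U$ the factor $\beta$ has no effect. Thus $U$ is a $k$-spot and $L$ is given by \eqref{e:conj}. We denote the right side of \eqref{e:conj} by $(\cM_R\varphi)_i$. It agrees with $\cM$ for $r\le R$, and $\cT$ corresponds to the functions $\varphi=b\cdot\nabla\rho$, $b\in\C^k$.

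\medskip\noindent{\it Step 2: Stability for large $R$.}
We first note a growth bound. Suppose that $\re\lambda\ge0$ and $(L-\lambda)\phi\in\cT$. For $r\ge2R$ we have $F'(U)=R^2I$, so Kato's inequality gives $(\Delta-R^2)|\phi_i|\ge-C'U_i$, where $C'$ depends on $\phi$, $\lambda$ and $R$. In the same region
\[
(\Delta-R^2)(U_ie^{r/2})=\Bigl(\tfrac14+\tfrac{k-1}{2r}-\rho_i'\Bigr)U_ie^{r/2}\le-U_i .
\]
Since $\phi\in C_0$, the maximum principle yields $\varphi=O(e^{r/2})$. Hence Lemma \ref{l:max} applies to $\varphi$ with $\mu=1$.

Suppose that $U$ fails to be stable along a sequence $R\to\infty$. For each such $R$ there are an eigenvalue $\lambda$ with $\re\lambda\ge0$ and a function $\phi\notin\cT$ with $(L-\lambda)\phi\in\cT$. We may take for $\phi$ an eigenfunction if $\lambda\ne0$, and a suitable generalized eigenfunction otherwise.

These eigenvalues remain bounded. To see this, take an eigenfunction with $\|\varphi\|_1=1$. Since $\rho_i'\ge\min\{r,R/2\}$, Lemma \ref{l:max} shows that the norm is attained at a point $z_0$ in a fixed ball. If $|\lambda|\to\infty$, a subsequence of the functions $\varphi(z_0+|\lambda|^{-1/2}\,\cdot\,)$ converges to a bounded non-zero solution of $\Delta\varphi_*=\lambda_*\varphi_*$ on $\R^k$, with $|\lambda_*|=1$ and $\re\lambda_*\ge0$. The Fourier transform shows that there is no such solution.

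Now subtract an element of $\cT$ from $\phi$ so that $\nabla\varphi_1(0)=0$. Then $\varphi\ne0$ and $(\cM_R-\lambda)\varphi=b\cdot\nabla\rho$ for some $b\in\C^k$. Normalize by $\|\varphi\|_1+|b|=1$. Along a subsequence $\lambda$ and $b$ converge, and $\varphi$ converges in $C^1_{\rm loc}$. The limit satisfies the hypotheses of Lemma \ref{l:Liouville}. Hence $b\to0$ and $\varphi\to0$ locally uniformly, while $\|\varphi\|_1\to1$. But $\rho_i'\le4r$ gives $\|b\cdot\nabla\rho\|_1\le C|b|$, so by Lemma \ref{l:max} the norm $\|\varphi\|_1$ is again attained in a fixed ball. This is a contradiction.

\medskip\noindent{\it Step 3: One system for all $k$.}
For each $k$ fix such an $R$ and rescale $z$. We obtain kinetics $F_k(u)=u+N_k(u)$, with $N_k$ compactly supported in $\R_+^2$, and a stable $k$-spot $U^{(k)}$ with values in $\R^2_+$. Choose invertible matrices $S_k$ such that the open sectors $S_k\R^2_+$ are pairwise disjoint. After multiplying $S_k$ by a large number, $|u|>k$ on $S_k(\operatorname{supp}N_k)$. The sum
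\[
F(u)=u+\sum_{k\ge1}S_kN_k(S_k^{-1}u)
\]
is then locally finite, and $F=S_k\circ F_k\circ S_k^{-1}$ on $S_k\R^2_+$. Constant matrices commute with $\Delta$, so $S_kU^{(k)}$ is a stable $k$-spot of $F$.

\medskip\noindent{\it Step 4: Polynomial kinetics.}
Let $U$ be a stable spot of $F$. Let $\tilde F$ vanish at $0$ and be $C^2$-close to $F$ on a ball containing the closure of the range of $U$. By Lemma \ref{l:semigroup}, $L$ is invertible on radial functions, so the implicit function theorem gives a spot $\tilde U$ of $\tilde F$ close to $U$. Its linearization is a small bounded perturbation of $L$. Its spectrum in a half plane $\re\lambda\ge-c$ therefore has total multiplicity $k$, and is exhausted by the kernel elements $\partial_l\tilde U$. So $\tilde U$ is stable. We apply this to $n$ spots at once, with $\tilde F$ given by the Weierstrass approximation theorem.
\end{proof}

\section{Normal Stability of Dressed Flows}
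In this section we dress a mean curvature flow with a stable spot and prove that the solution of \eqref{e:RD} follows the dressing. The number $m$ of components is arbitrary.

\subsection{Dressed flows}
Let $M$ be a complete Riemannian $n$-manifold of bounded geometry. This means that the injectivity radius is positive and that each covariant derivative of the curvature is bounded, as holds for $\R^n$ and for closed manifolds. Let $1\le k<n$.

\begin{defn}\label{d:flow}
An admissible flow of codimension $k$ is a smooth family of embeddings $\gamma_t:\Sigma\to M$, $t\in[0,T]$, of a closed $(n-k)$-manifold, such that $\partial_t\gamma_t$ is the mean curvature vector $H$ of $\Gamma_t=\gamma_t(\Sigma)$. Its dressing by a $k$-spot $U$ is
\[
U_\Gamma(x,t):=U\bigl(d(x,t)/\eps\bigr),\qquad d(x,t):=\dist(x,\Gamma_t).
\]
\end{defn}

We identify the normal bundles of the $\Gamma_t$, isometrically and smoothly in $t$, with one Euclidean vector bundle $E\to\Sigma$. The induced metric $g_{ab}$ and the normal connection $\nabla$ depend on $t$. We denote by $\Delta^\perp$ the connection Laplacian on sections of $E$. For some $\ell>0$ the map $X(s,y,t)=\exp_{\gamma_t(s)}y$ gives coordinates on $\{d<\ell\}$, in which $d=|y|$.

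Fix finitely many charts $(s^a)$ covering $\Sigma$, with orthonormal frames $(\nu_\alpha)$ of $E$. In these $\nabla_a=\partial_a+\Omega_a$, where the matrices $\Omega_a$ are skew. The horizontal derivatives and the horizontal Laplacian of functions on $E$ are
\[
D_a:=\partial_a-(\Omega_ay)\cdot\nabla_y,\qquad\Delta_s:=g^{-1/2}D_a\bigl(g^{1/2}g^{ab}D_b\bigr),\qquad g=\det(g_{ab}),
\]
with summation over repeated indices. The field $D_a$ differs from $\partial_a$ by an infinitesimal rotation of the fiber. Consequently it annihilates functions of $|y|$, and it commutes with every fixed $O(k)$-invariant operator on the fibers. This is why no trivialization of $E$ is needed.

\begin{lem}\label{l:Fermi}
In the coordinates $X$ the operator $\Delta-\partial_t$ takes the form $\Delta_y+\Delta_s-\partial_t+\cE$, where
\[
\cE=p_1^{ab}D_aD_b+p_2^{a\alpha}\partial_\alpha D_a+p_3^{\alpha\beta}\partial_\alpha\partial_\beta+q_1^aD_a+q_2^\alpha\partial_\alpha .
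\]
The coefficients are smooth in $(s,y,t)$, with $p_1,q_1,q_2=O(|y|)$ and $p_2,p_3=O(|y|^2)$.
\end{lem}
\begin{proof}
Let $\mathrm{II}_y$ be the shape operator, with $\tr\mathrm{II}_y=H\cdot y$, and let $\mathrm R_y=\mathrm{Riem}(\cdot,y)y$. Put $e_a=\partial_a\gamma_t$. In a frame parallel along the normal geodesic, the Jacobi equation gives
\[
dX(D_a)=e_a-\mathrm{II}_ye_a-\tfrac12\mathrm R_ye_a+O(|y|^3),\qquad dX(\partial_\alpha)=\nu_\alpha-\tfrac16\mathrm R_y\nu_\alpha+O(|y|^3).
\]
In the frame $(D_a,\partial_\alpha)$ the inverse metric of $M$ therefore has entries
\beq\label{e:metric}
\hat g^{ab}=g^{ab}+O(|y|),\quad\hat g^{a\alpha}=O(|y|^2),\quad\hat g^{\alpha\beta}=\delta^{\alpha\beta}+\tfrac13\mathrm R_y\nu_\alpha\cdot\nu_\beta+O(|y|^3).
\eeq
The volume element is $Jg^{1/2}\,ds\,dy$, with
\beq\label{e:Jac}
\log J=-H\cdot y-\tfrac12\cW y\cdot y-\tfrac16\mathrm R_y\nu_\alpha\cdot\nu_\alpha+O(|y|^3).
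\eeq
Here $\cW$ is the symmetric endomorphism of $E$ with $\cW y\cdot y=|\mathrm{II}_y|^2+g^{ab}\mathrm R_ye_a\cdot e_b$. Since $\Omega_a$ is skew, the fields $D_a$ and $\partial_\alpha$ are divergence free for $ds\,dy$. Writing $\Delta$ in divergence form we obtain $\Delta_y+\Delta_s-H\cdot\nabla_y$, plus terms of the type collected in $\cE$. On the other hand $\partial_tX=H+O(|y|)$. So the time derivative at fixed $x$ is $\partial_t-H\cdot\nabla_y$, up to first order terms with coefficients $O(|y|)$. The two terms containing $H$ cancel.
\end{proof}

\subsection{Normal stability}
\begin{thm}\label{t:MCF}
Let $F$ satisfy Assumption \ref{a:F}, let $U$ be a stable $k$-spot, and let $\{\Gamma_t\}_{t\in[0,T]}$ be an admissible flow of codimension $k$. There are $\eps_0,\delta_0,C>0$ with the following property. If $0<\eps<\eps_0$, and $u_0$ is continuous with $\delta:=\|u_0-U_\Gamma(\cdot,0)\|\le\delta_0$, then \eqref{e:RD} has a bounded solution on $[0,T]$ with initial data $u_0$, and
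\beq\label{e:main}
\sup_{0\le t\le T}\|u(\cdot,t)-U_\Gamma(\cdot,t)\|\le C\bigl(\delta+\eps^{1/2}\bigr).
\eeq
\end{thm}

\begin{rmk}
The conclusion is false for every spot of a gradient system. Take $M=\mathbb T^{n-k}\times\R^k$, $\Gamma_t=\mathbb T^{n-k}\times\{0\}$, and data independent of the first factor. As $\eps\to0$, \eqref{e:main} states that $U$ is Lyapunov stable. This contradicts Proposition \ref{p:nogo} and the principle of linearized instability, \cite[\S5.1]{He81}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{t:MCF}]
We set
\[
\sigma:=\delta+\eps^{1/2},\qquad\theta:=\tfrac1{15},
\]
and take $\sigma$ small. All constants are independent of $\eps$ and $\delta$.

We divide lengths, including the coordinates $s$, by $\eps$, and time by $\eps^2$. We write $z=y/\eps$ and keep the names of the other scaled quantities. The system is now $u_t=\Delta u-F(u)$ for $0\le t\le T/\eps^2$, on a manifold whose geometry is bounded uniformly in $\eps$, and $U_\Gamma=U(d)$. We have $D_a=\partial_a-\eps(\Omega_az)\cdot\nabla_z$. In Lemma \ref{l:Fermi} the coefficients are evaluated at $y=\eps z$, and $q_1,q_2$ acquire a factor $\eps$. Norms $C^j$ on $\Sigma$ and $E$ refer to the scaled charts.

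Let $\chi_\eps:=\chi(\eps^\theta d)$. We need $\cE$ only where $|z|\le2\eps^{-\theta}$, so we multiply its coefficients by $\chi(\eps^\theta|z|/2)$. They are then defined on all of $E$ and are $O(\eps^{1-\theta})$.

\vskip0.1in\noindent\underline{Initial layer}:
Since $D_aU=0$ and $U$ decays exponentially, Lemma \ref{l:Fermi} shows that $\chi_\eps U_\Gamma$ solves the system up to an error that is $O(\eps^2)$ in every $C^j$. By Gronwall's inequality and interior estimates, $u$ exists on $[0,1]$ and
\beq\label{e:init}
\sup_{0\le t\le1}\|u-U_\Gamma\|\le C\sigma,\qquad\|(u-\chi_\eps U_\Gamma)(\cdot,1)\|_{C^2}\le C\sigma .
\eeq
Fix a small $\delta_1\le\delta_*/2$, depending only on $F$ and $U$. Let $t_*\in[1,T/\eps^2]$ be any time such that the solution exists on $[0,t_*]$ and satisfies
\beq\label{e:tube}
\|u-U_\Gamma\|\le\delta_1\qquad\text{on }[0,t_*].
\eeq
By interior estimates each space-time derivative of $u$ is bounded on $[1,t_*]$, independently of $\eps$ and $t_*$.

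\vskip0.1in\noindent\underline{Outer region}:
Choose $R_0\ge1$ with $|U|\le\delta_1$ for $r\ge R_0$. On $\{d\ge R_0\}$, \eqref{e:diss} and \eqref{e:tube} give
\[
(\partial_t-\Delta+2c_0)|u|^2\le0 .
\]
Let $\hat d\le d$ be a smooth nondecreasing function of $d$, equal to $d$ for $d\le\ell/(4\eps)$ and constant for $d\ge\ell/(2\eps)$. We may arrange that $\partial_t\hat d$, $\nabla\hat d$ and $\Delta\hat d$ are uniformly bounded on $\{d\ge1\}$. For small $c$ and large $C$, the function $C(\delta^2e^{-2ct}+e^{-c\hat d})$ is then a supersolution that dominates $|u|^2$ at $t=0$ and at $d=R_0$. The maximum principle, followed by an interior gradient estimate, yields
\beq\label{e:outer}
|u|+|\nabla u|\le C(\delta e^{-ct}+\eps^3)\qquad\text{for }d\ge\eps^{-\theta},\ t\in[1,t_*].
\eeq
We regard $\tu:=\chi_\eps u$ as a function on $E$, extended by zero. It solves
\beq\label{e:inner}
\tu_t=(\Delta_z+\Delta_s+\cE)\tu-F(\tu)+\cR .
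\eeq
The cut-off error $\cR$ is supported in $\eps^{-\theta}\le|z|\le2\eps^{-\theta}$ and is bounded by the right side of \eqref{e:outer}.

\vskip0.1in\noindent\underline{Inner region}:
The map
\[
(\xi,\phi)\mapsto\pi\bigl(\phi(\cdot+\xi)\bigr)=\Bigl(\int\phi(z)\cdot\Psi_l(z-\xi)\,dz\Bigr)_{l=1}^k
\]
is smooth on $\R^k\times C_0$. It vanishes at $(0,U)$, where its derivative in $\xi$ is the identity. The implicit function theorem gives a smooth, $O(k)$-equivariant solution $\xi=\mathfrak h(\phi)$ of $\pi(\phi(\cdot+\xi))=0$ for $\|\phi-U\|<2\delta_1$, with $\mathfrak h(U)=0$. Each derivative of $\mathfrak h$ is bounded. We set
\[
h(s,t):=\mathfrak h\bigl(\tu(s,\cdot,t)\bigr),\qquad v(s,z,t):=\tu\bigl(s,z+h(s,t),t\bigr)-U(z).
\]
By equivariance $h$ is a section of $E$ and $v$ is a function on $E$. On each fiber $\pi v=0$, and $\|h\|+\|v\|\le C\delta_1$. Each derivative of $h$ and $v$ is uniformly bounded on $[1,t_*]$. From \eqref{e:init} and \eqref{e:outer},
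\beq\label{e:hv}
\|h(1)\|_{C^2}+\|v(1)\|\le C\sigma,\qquad\|u-U_\Gamma\|\le C\bigl(\|h\|+\|v\|+\sigma\bigr).
\eeq
The quantity that will decay in time is
\[
\eta(t):=\|\nabla^2h(t)\|+\|v(t)\|+\eps^2\le C .
\]
We have
\beq\label{e:interp}
\eps\le\eta^{1/2},\qquad\|\nabla h\|^2\le C\|h\|\,\eta,\qquad\|v\|_{C^2}\le C\eta^{1-\theta}.
\eeq
The second bound is Landau's inequality along the geodesics of $\Sigma$. The third follows by interpolation between $C^0$ and $C^{30}$.

\begin{lem}\label{l:normal}
On $[1,t_*]$ the functions $f:=h_t-\Delta^\perp h$ and $\cG:=v_t-\Delta_sv-Lv$ satisfy $\pi\cG=0$ and
\[
\|f\|\le C\bigl(\eps^2\|h\|+\eta^{7/5}\bigr),\qquad\|\cG\|\le C\bigl(\|h\|\,\eta+\eps^2+\eta^{7/5}+\delta e^{-ct}\bigr).
\]
\end{lem}
\begin{proof}
By equivariance $\pi D_av=\nabla_a(\pi v)$. Since $\pi v=0$ and $\pi L=0$, it follows that $\pi\cG=0$.

Let $w=U+v$, so that $\tu(s,z,t)=w(s,z-h,t)$. Under this shift $\partial_t$ becomes $\partial_t-h_t\cdot\nabla_z$, and $D_a$ becomes $D_a-\nabla_ah\cdot\nabla_z$. Hence $\Delta_s\tu$ becomes
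\[
\Delta_sv-\Delta^\perp h\cdot\nabla_zw-2g^{ab}\nabla_ah\cdot\nabla_zD_bv+g^{ab}\nabla_z^2w(\nabla_ah,\nabla_bh).
\]
Let $\hat p_3$ be the quadratic Taylor term of $p_3$ at $y=0$, and $\hat q_2$ the linear Taylor term of $q_2$. Put
\[
\cS:=g^{ab}\nabla_z^2U(\nabla_ah,\nabla_bh)+\eps^2\bigl(\hat p_3^{\alpha\beta}(z)\,\partial_\alpha\partial_\beta U+\hat q_2^\alpha(z)\,\partial_\alpha U\bigr).
\]
This function is even in $z$, and $\|\cS\|\le C(\|h\|\eta+\eps^2)$. Equation \eqref{e:inner} now reads
\beq\label{e:G}
\cG=f\cdot\nabla_zw+\cS+\cN+\cR(s,z+h,t),
\eeq
where $\cN$ consists of five groups of terms. We estimate them with \eqref{e:interp}.
\begin{enumerate}
\item The nonlinear remainder $F(U)+F'(U)v-F(U+v)$ is $O(\eta^2)$.
\item The terms $g^{ab}\bigl[\nabla_z^2v(\nabla_ah,\nabla_bh)-2\nabla_ah\cdot\nabla_zD_bv\bigr]$ are $O(\eta^{3/2-\theta})$. Here we use that $D_bv=D_bw$ vanishes for $|z|\ge3\eps^{-\theta}$, and that the coefficients of $D_b$ are bounded elsewhere.
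\item The term $\cE[v(s,z-h,t)]$ is $O(\eps^{1-\theta}\|v\|_{C^2})=O(\eta^{3(1-\theta)/2})=O(\eta^{7/5})$.
\item In $\cE[U(z-h)]$, the terms with $p_1$, $p_2$ and $q_1$ are
\[
O\bigl(\eps|\nabla^2h|+\eps|\nabla h|^2+\eps^2|\nabla h|\bigr)=O(\eta^{3/2}),
\]
by Lemma \ref{l:Fermi} and the exponential decay of $U$.
\item After the shift, the terms with $p_3$ and $q_2$ in $\cE[U(z-h)]$ equal
\beq\label{e:five}
\eps^2\bigl(\hat p_3^{\alpha\beta}(z+h)\,\partial_\alpha\partial_\beta U+\hat q_2^\alpha(z+h)\,\partial_\alpha U\bigr)+O(\eps^3).
\eeq
The part not included in $\cS$ is $O(\eps^2|h|+\eps^3)$.
\end{enumerate}
Altogether $\|\cN\|\le C(\eps^2\|h\|+\eta^{7/5})$.

We apply $\pi$ to \eqref{e:G}. By parity $\pi\cS=0$. The term $\cR$ contributes $O(\eps^3)$, because the $\Psi_l$ are exponentially small on its support. Integrating by parts gives $|\pi(f\cdot\nabla_zv)|\le C\|v\||f|$. Therefore
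\beq\label{e:f}
f=-\pi\cN+O\bigl(\|v\||f|+\eps^3\bigr).
\eeq
Since $\|v\|\le C\delta_1$ is small, this gives the bound on $f$. The bound on $\cG$ then follows from \eqref{e:G}.
\end{proof}

\begin{lem}\label{l:linear}
For $t\in[1,t_*]$,
\begin{align}
\|h(t)\|&\le C\sigma+\int_1^t\|f(\tau)\|\,d\tau,\label{e:h0}\\
\|\nabla^2h(t)\|&\le\frac{C\sigma}{t}+C\int_1^t\min\Bigl\{\frac{\|f(\tau)\|}{t-\tau},\,\|f(\tau)\|^{1-\theta}\Bigr\}\,d\tau,\label{e:h2}\\
\|v(t)\|&\le C\sigma e^{-ct}+C\int_1^te^{-c(t-\tau)}\|\cG(\tau)\|\,d\tau.\label{e:v0}
\end{align}
\end{lem}
\begin{proof}
Let $P_{t,\tau}$ be the evolution operator of $\partial_t-\Delta^\perp$. The connection is metric, so the maximum principle gives $\|P_{t,\tau}\xi\|\le\|\xi\|$. Moreover
\[
\|\nabla^2P_{t,\tau}\xi\|\le C\min\bigl\{(t-\tau)^{-1}\|\xi\|,\ \|\xi\|_{C^2}\bigr\}.
\]
In the original variables these are the standard estimates for a fixed smooth heat equation on $\Sigma\times[0,T]$. The first is invariant under our scaling, and in the second the lower order derivatives gain powers of $\eps$. Each derivative of $f$ is bounded, so $\|f\|_{C^2}\le C\|f\|^{1-\theta}$ by interpolation. Duhamel's formula and \eqref{e:hv} give \eqref{e:h0} and \eqref{e:h2}.

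For \eqref{e:v0}, fix $t$ and let $\phi(\tau)=e^{(t-\tau)L}v(\tau)$, with the semigroup acting on each fiber. It commutes with $\Delta_s$, so
\[
\partial_\tau\phi=\Delta_s\phi+e^{(t-\tau)L}\cG(\tau).
\]
The fields $D_a$ are tangent to the compact sphere bundles $\{|z|=r\}$. On each of these the weak maximum principle for $\partial_\tau-\Delta_s$ applies to every component of $\phi$. Hence
\[
\|v(t)\|\le\|e^{(t-1)L}v(1)\|+\int_1^t\|e^{(t-\tau)L}\cG(\tau)\|\,d\tau .
\]
Since $\pi v=\pi\cG=0$, we conclude by \eqref{e:decay}.
\end{proof}

\noindent\underline{Continuation}:
Suppose that, in addition to \eqref{e:tube},
\beq\label{e:boot}
\|h(t)\|+t^{3/4}\eta(t)\le\sigma^{4/5}\qquad\text{on }[1,t_*].
\eeq
Then $\eta^{7/5}\le\sigma^{28/25}t^{-21/20}$, which is integrable in $t$. From \eqref{e:h0} and Lemma \ref{l:normal},
\[
\|h(t)\|\le C\sigma+C\eps^2\int_1^t\|h(\tau)\|\,d\tau .
\]
As $\eps^2t\le T$, Gronwall's inequality gives $\|h\|\le C\sigma$. The relation $\eps^2t\le T$ also implies
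\[
\eps^2\le C\sigma^{1/2}t^{-7/8},\qquad\eps^2\le C\sigma t^{-3/4}.
\]
With Lemma \ref{l:normal} we obtain
\[
\|f\|\le C\sigma^{28/25}t^{-7/8},\qquad\|f\|^{1-\theta}\le C\sigma t^{-49/60},\qquad\|\cG\|\le C\sigma t^{-3/4}.
\]
In \eqref{e:h2} we use the first entry of the minimum for $\tau<t-1$ and the second for $\tau\ge t-1$. This gives
\[
\|\nabla^2h\|\le C\sigma\bigl(t^{-7/8}\log(1+t)+t^{-49/60}\bigr)\le C\sigma t^{-3/4}.
\]
By \eqref{e:v0} the same bound holds for $\|v\|$. Together with \eqref{e:init} and \eqref{e:hv} we have proved
\beq\label{e:final}
\|h(t)\|+t^{3/4}\eta(t)\le C\sigma\ \text{ on }[1,t_*],\qquad\|u-U_\Gamma\|\le C\sigma\ \text{ on }[0,t_*],
\eeq
with $C$ independent of $t_*$.

For small $\sigma$, both \eqref{e:tube} and \eqref{e:boot} hold strictly when $t_*=1$. By \eqref{e:final} they remain strict for as long as they hold. A solution continues while it is bounded, so we may take $t_*=T/\eps^2$. This proves \eqref{e:main}.
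\end{proof}

\begin{cor}\label{c:limit}
Let $F$ be the smooth map of Theorem \ref{t:spots}, let $\{\Gamma_t\}$ be an admissible flow of any codimension $k$ in any $M$, and let $U$ be the stable $k$-spot. Let $u^\eps$ solve \eqref{e:RD} with $\|u^\eps(\cdot,0)-U_\Gamma(\cdot,0)\|\to0$. Then for every $\Theta\in C_c(\R^2\setminus\{0\})$ and $t\in[0,T]$,
\[
\eps^{-k}\,\Theta\bigl(u^\eps(\cdot,t)\bigr)\,d\mathrm{vol}\ \rightharpoonup\ \Bigl(\int_{\R^k}\Theta(U)\,dz\Bigr)\,\mathcal H^{n-k}\llcorner\Gamma_t\qquad\text{as }\eps\to0 .
\]
For small $\eps$ the set $\{|u^\eps(\cdot,t)|\ge|U(0)|/2\}$ contains $\Gamma_t$ and lies within $C\eps$ of it.
\end{cor}
\begin{proof}
We have $U(0)\ne0$ by uniqueness for the radial equation. By \eqref{e:main}, the set in question and the support of $\Theta(u^\eps)$ lie in $\{d\le C\eps\}$, and $u^\eps-U_\Gamma\to0$ uniformly. Both claims follow, the first by integrating in the coordinates $X$.
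\end{proof}

\section{Steady States on Minimal Submanifolds}
In this section $M$ is closed and $\Gamma\subset M$ is a closed embedded minimal submanifold of codimension $k$. Its Jacobi operator is $\cJ=\Delta^\perp+\cW$, in the original variables, with $\cW$ as in \eqref{e:Jac}. We call $\Gamma$ nondegenerate if $\ker\cJ=\{0\}$. We apply the analysis of section 3 to the constant flow $\Gamma_t=\Gamma$, with $T=2$ and coordinates independent of time.

\subsection{Expansion of the normal shift}
In Lemma \ref{l:normal} the part of $f$ that is linear in $h$ was only estimated. We now compute it.

\begin{lem}\label{l:Jacobi}
For the constant flow, $f=\eps^2\cW h+O\bigl(\eps^2\|h\|^2+\eta^{7/5}\bigr)$.
\end{lem}
\begin{proof}
Let $R_{\alpha\gamma\beta\lambda}$ be the components of the curvature tensor of $M$ along $E$, so that $\mathrm R_y\nu_\alpha\cdot\nu_\beta=R_{\alpha\gamma\beta\lambda}y^\gamma y^\lambda$. Put $\mathrm{Ric}^\perp_{\gamma\lambda}=R_{\alpha\gamma\alpha\lambda}$. The divergence form of $\Delta$ gives
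\[
p_3^{\alpha\beta}=\hat g^{\alpha\beta}-\delta^{\alpha\beta},\qquad q_2^\beta=\partial_\alpha\hat g^{\alpha\beta}+\partial_\beta\log J+O(|y|^2).
\]
By \eqref{e:metric} and \eqref{e:Jac} with $H=0$,
\[
\hat p_3^{\alpha\beta}(y)=\tfrac13R_{\alpha\gamma\beta\lambda}y^\gamma y^\lambda,\qquad\hat q_2(y)=-\tfrac23\mathrm{Ric}^\perp y-\cW y .
\]
Since $U$ is radial, $\partial_\alpha\partial_\beta U$ equals $r^{-1}U'\delta_{\alpha\beta}$ plus a radial multiple of $z_\alpha z_\beta$. By the antisymmetry of the curvature tensor,
\[
\tfrac13R_{\alpha\gamma\beta\lambda}\bigl(z^\gamma h^\lambda+h^\gamma z^\lambda\bigr)\partial_\alpha\partial_\beta U=\tfrac23(\mathrm{Ric}^\perp h)\cdot\nabla_zU .
\]
The part of \eqref{e:five} that is linear in $h$ is thus $-\eps^2(\cW h)\cdot\nabla_zU$, and
\[
\cN=-\eps^2(\cW h)\cdot\nabla_zU+O\bigl(\eps^2\|h\|^2+\eta^{7/5}\bigr).
\]
We insert this into \eqref{e:f} and note that $\|v\||f|\le C\eta^2$.
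\end{proof}

\subsection{Existence for all small $\eps$}
\begin{thm}\label{t:steady}
Let $F$ satisfy Assumption \ref{a:F}, let $U$ be a stable $k$-spot, and let $\Gamma$ be nondegenerate. For every sufficiently small $\eps$ there is a smooth solution of $\eps^2\Delta u=F(u)$ on $M$ with $\|u-U_\Gamma\|\le\eps^{1/2}$.
\end{thm}
\begin{proof}
Let $\mathcal B$ be the closed ball of radius $\eps^{1/2}$ about $0$ in $C(M;\R^m)$. For $\psi\in\mathcal B$ let $u$ solve \eqref{e:RD} with initial data $U_\Gamma+\psi$. Define $\Phi_\tau(\psi):=u(\cdot,\tau)-U_\Gamma$, where $\tau\in[0,2]$ is the original time. By Theorem \ref{t:MCF} this map is well defined. It is jointly continuous in $(\tau,\psi)$, and by parabolic smoothing it is compact on $[\tau_0,2]\times\mathcal B$ for every $\tau_0>0$.

We denote by $\cH(\psi)$ the shift $h$ at scaled time $1$, so that $\|\cH(\psi)\|\le C\eps^{1/2}$. We also introduce the linear maps
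\[
\cD\xi:=-\chi_\eps\,\xi\cdot\nabla_zU,\qquad\cP\psi:=-\pi(\chi_\eps\psi),
\]
between sections of $E$ and functions on $M$. Their norms are bounded uniformly in $\eps$.

\medskip\noindent{\it Step 1: The solution map at leading order.}
Here $\sigma\le2\eps^{1/2}$. By Lemma \ref{l:Jacobi} and \eqref{e:final}, $h$ solves $h_t=\Delta^\perp h+\eps^2\cW h$ up to an error whose integral over $1\le t\le2/\eps^2$ is $O(\sigma^{7/5})$. Hence at time $\tau\in[1,2]$
\[
h=e^{(\tau-\eps^2)\cJ}\cH(\psi)+O(\eps^{7/10})=e^{\tau\cJ}\cH(\psi)+O(\eps^{7/10}).
\]
At these times $\|v\|\le C\eps^2$. Using \eqref{e:outer} and expanding $U(z-h)$ in $h$, we obtain
\beq\label{e:Phi}
\Phi_\tau(\psi)=\cD e^{\tau\cJ}\cH(\psi)+O(\eps^{7/10}),\qquad\tau\in[1,2].
\eeq

\medskip\noindent{\it Step 2: An a priori bound.}
We claim that for small $\eps$ the equation
\beq\label{e:homotopy}
\psi=(1-\mu)\Phi_\tau(\psi)+\mu\,\cD e^{\tau\cJ}\cP\psi,\qquad\mu\in[0,1],\ \tau\in[1,2],
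\eeq
has no solution on $\partial\mathcal B$. By \eqref{e:Phi}, any solution in $\mathcal B$ satisfies
\beq\label{e:xi}
\psi=\cD\xi+O(\eps^{7/10}),\qquad\xi:=e^{\tau\cJ}\bigl((1-\mu)\cH(\psi)+\mu\cP\psi\bigr).
\eeq
In particular $\cP\psi=\xi+O(\eps^{7/10})$.

The $C^2$ norm of $\xi$ in the original variables is $O(\eps^{1/2})$. By Lemma \ref{l:Fermi}, the function $\chi_\eps U(z-\xi)$ therefore solves the scaled system up to $O(\eps^2)$. It differs from $U_\Gamma+\psi$ by $O(\eps^{7/10})$, and by Gronwall's inequality it differs from $u$ by the same order at scaled time $1$. Since $\mathfrak h(U(\cdot-\xi))=\xi$, it follows that $\cH(\psi)=\xi+O(\eps^{7/10})$ as well.

Now \eqref{e:xi} gives $(I-e^{\tau\cJ})\xi=O(\eps^{7/10})$. The operator $e^{\tau\cJ}$ is compact on continuous sections. It does not have the eigenvalue $1$, because $\cJ$ is self-adjoint with trivial kernel. So $I-e^{\tau\cJ}$ has a bounded inverse, uniformly for $\tau\in[1,2]$. We conclude that $\|\psi\|\le C\eps^{7/10}<\eps^{1/2}$, as claimed.

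\medskip\noindent{\it Step 3: Degree.}
By Step 2 the Leray-Schauder degree of $I-\Phi_1$ on $\mathcal B$ equals that of the injective linear map $I-\cD e^{\cJ}\cP$, which is $\pm1$. A fixed point of $\Phi_\tau$ with $0<\tau\le1$ is also a fixed point of $\Phi_{N\tau}$, where the integer $N$ is chosen with $N\tau\in[1,2]$. By Step 2 with $\mu=0$ it cannot lie on $\partial\mathcal B$. The degree of $I-\Phi_\tau$ is therefore $\pm1$ for all $\tau\in(0,1]$, and $\Phi_\tau$ has a fixed point $\psi_\tau\in\mathcal B$.

These fixed points lie in the precompact set $\bigcup_{\tau\in[1,2]}\Phi_\tau(\mathcal B)$. Along a sequence $\tau\to0$ they converge to some $\psi\in\mathcal B$. For $t\in(0,1]$, passing to the limit in $\Phi_{\lfloor t/\tau\rfloor\tau}(\psi_\tau)=\psi_\tau$ gives $\Phi_t(\psi)=\psi$. Thus $U_\Gamma+\psi$ is a steady state, and it is smooth by elliptic regularity.
\end{proof}

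\begin{rmk}
The solutions of Theorem \ref{t:steady} are absolute minimizers of $\int_M|\eps^2\Delta u-F(u)|^2$, the principal part of the energy of \cite{CDPV19}. With the map $F$ of Theorem \ref{t:spots}, this one energy has zero-energy states concentrating on every nondegenerate minimal submanifold of every closed manifold.
\end{rmk}

\begin{thebibliography}{99}\small
\bibitem{AS96} L. Ambrosio and H. M. Soner, Level set approach to mean curvature flow in arbitrary codimension, \emph{J. Differential Geom.} 43 (1996).
\bibitem{BCJ17} M. Beck, G. Cox, C. Jones, Y. Latushkin, K. McQuighan and A. Sukhtayev, Instability of pulses in gradient reaction-diffusion systems: a symplectic approach, arXiv:1705.03861.
\bibitem{BOS06} F. Bethuel, G. Orlandi and D. Smets, Convergence of the parabolic Ginzburg-Landau equation to motion by mean curvature, \emph{Ann. of Math.} 163 (2006).
\bibitem{BM76} I. Bialynicki-Birula and J. Mycielski, Nonlinear wave mechanics, \emph{Ann. Physics} 100 (1976).
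\bibitem{BCM24} E. Bretin, A. Chambolle and S. Masnou, A Cahn-Hilliard-Willmore phase field model for non-oriented interfaces, preprint (2024).
\bibitem{BDMT21} E. Bretin, R. Denis, S. Masnou and G. Terii, Learning phase field mean curvature flows with neural networks, arXiv:2112.07343.
\bibitem{BHM23} E. Bretin, C.-K. Huang and S. Masnou, A penalized Allen-Cahn equation for the mean curvature flow of thin structures, arXiv:2310.10272.
\bibitem{Chen92} X. Chen, Generation and propagation of interfaces for reaction-diffusion equations, \emph{J. Differential Equations} 96 (1992).
\bibitem{CDPV19} Y. Chen, A. Doelman, K. Promislow and F. Veerman, Robust stability of multicomponent membranes: the role of glycolipids, arXiv:1912.09603.
\bibitem{dMS95} P. de Mottoni and M. Schatzman, Geometrical evolution of developed interfaces, \emph{Trans. Amer. Math. Soc.} 347 (1995).
\bibitem{DPP22} G. De Philippis and A. Pigati, Non-degenerate minimal submanifolds as energy concentration sets: a variational approach, arXiv:2205.12389.
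\bibitem{DKW07} M. del Pino, M. Kowalczyk and J. Wei, Concentration on curves for nonlinear Schr\"odinger equations, \emph{Comm. Pure Appl. Math.} 60 (2007).
\bibitem{De64} G. H. Derrick, Comments on nonlinear wave equations as models for elementary particles, \emph{J. Math. Phys.} 5 (1964).
\bibitem{ESS92} L. C. Evans, H. M. Soner and P. E. Souganidis, Phase transitions and generalized motion by mean curvature, \emph{Comm. Pure Appl. Math.} 45 (1992).
\bibitem{FS90} J. Fr\"ohlich and M. Struwe, Variational problems on vector bundles, \emph{Comm. Math. Phys.} 131 (1990).
\bibitem{He81} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{Il93} T. Ilmanen, Convergence of the Allen-Cahn equation to Brakke's motion by mean curvature, \emph{J. Differential Geom.} 38 (1993).
\bibitem{JS99} R. L. Jerrard and H. M. Soner, Scaling limits and regularity results for a class of Ginzburg-Landau systems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999), 423--466.
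\bibitem{Ka97} T. Kapitula, Multidimensional stability of planar travelling waves, \emph{Trans. Amer. Math. Soc.} 349 (1997).
\bibitem{Ke88} J. P. Keener, The dynamics of three-dimensional scroll waves in excitable media, \emph{Physica D} 31 (1988).
\bibitem{KW85} K. Kishimoto and H. F. Weinberger, The spatial homogeneity of stable equilibria of some reaction-diffusion systems on convex domains, \emph{J. Differential Equations} 58 (1985).
\bibitem{Lin98} F.-H. Lin, Complex Ginzburg-Landau equations and dynamics of vortices, filaments, and codimension-2 submanifolds, \emph{Comm. Pure Appl. Math.} 51 (1998).
\bibitem{MM02} A. Malchiodi and M. Montenegro, Boundary concentration phenomena for a singularly perturbed elliptic problem, \emph{Comm. Pure Appl. Math.} 55 (2002).
\bibitem{OMK89} T. Ohta, M. Mimura and R. Kobayashi, Higher-dimensional localized patterns in excitable media, \emph{Physica D} 34 (1989).
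\bibitem{PR03} F. Pacard and M. Ritor\'e, From constant mean curvature hypersurfaces to the gradient theory of phase transitions, \emph{J. Differential Geom.} 64 (2003).
\bibitem{PPS23} D. Parise, A. Pigati and D. Stern, The parabolic $U(1)$-Higgs equations and codimension-two mean curvature flows, arXiv:2307.15134.
\bibitem{PPS25} D. Parise, A. Pigati and D. Stern, Nonabelian Yang-Mills-Higgs and Plateau's problem in codimension three, arXiv:2502.07756.
\end{thebibliography}

\end{document}
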